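\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{remarks}[theo]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hc}{\widehat{\chi}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}
\title[Extremes of nonlinear fractional Langevin equations]
{Extremes of nonlinear Langevin equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
For a fractional Brownian motion $B$ with Hurst index $H\in(0,1)$, let $X$ be the stationary solution of
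$$dX(t)=b(X(t))\,dt+dB(t),$$
where the drift $b$ is confining and regularly varying with positive index, but need not be monotone. We find the exact asymptotics, as $u\to\infty$, of
$$\pk{\sup_{0\le t\le T}X(t)>u}\Big/\pk{X(0)>u},$$
together with the logarithmic asymptotics of the denominator. We also prove that the running maximum obeys a Gumbel limit law, and we describe the first passage time over a high level. This carries the theorems of Pickands and of Newell, Berman and Davis over to processes that are neither Gaussian nor Markov. The results cover all confining polynomial potentials and some equations with multiplicative noise.

\section{Introduction}
Pickands \cite{Pic} proved that a centered stationary Gaussian process $G$, whose covariance is $1-|t|^{2H}(1+o(1))$ at zero and less than $1$ elsewhere, satisfies
$$\pk{\sup_{0\le t\le T}G(t)>u}\sim \HH\,T u^{1/H}\,\pk{G(0)>u},\quad u\to\infty,$$
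for a constant $\HH$ depending only on $H$. When correlations decay, this leads to a Gumbel law for the maximum over a long interval; see \cite{Pit96}. The other classical part of continuous-time extreme value theory concerns one-dimensional diffusions. It is due to Newell \cite{New}, Berman \cite{Ber} and Davis \cite{Dav}, and rests on the Markov property.

Here we study the stationary solution of
\begin{equation}\label{sde}
dX(t)=b(X(t))\,dt+dB(t),
\end{equation}
where $B$ is a fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$. It is the basic model of a confined particle, or of a mean-reverting quantity, subject to noise with memory. Its ergodic theory goes back to Hairer \cite{Hai}. For $H\ne1/2$ and nonlinear $b$, neither of the two theories applies.

The closest result is that of Buchmann and Kl\"uppelberg \cite{BK}. They found the limit laws of maxima for those fractional equations whose solution is a monotone image of the fractional Ornstein--Uhlenbeck process, which is Gaussian. For nonlinear drifts, Gaussian-type bounds on the stationary density are given in \cite{LPS}, and upper bounds on excursion probabilities in \cite{BB}. For $b(x)=-\sgn(x)|x|^m$, Meerson and Sasorov \cite{MS} predicted by a path integral argument that $-\ln\pk{X(0)>u}$ behaves like a multiple of $u^{2+2H(m-1)}$. There are general criteria for extremes of stationary processes, notably Albin's \cite{Alb}, but they take the local structure of high excursions as a hypothesis. To our knowledge, neither a Pickands theorem nor a limit law for the maximum has been proved for \eqref{sde} with nonlinear $b$ and $H\ne 1/2$.

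We adopt the strategy that D\c{e}bicki, Hashorva and Liu \cite{DHL} developed for $\gamma$-reflected Gaussian processes. They rescale by the threshold $u$ although no self-similarity is available, prove a Pickands lemma and a Piterbarg inequality that hold uniformly over the resulting threshold-dependent family, and finish with a double sum. In our problem the process $Y_u(t)=u^{-1}X(ut/|b(u)|)$ solves, with a rescaled fBm again denoted by $B$,
\begin{equation}\label{resc}
dY_u=b_u(Y_u)\,dt+\ve\,dB,\qquad b_u(y)=\frac{b(uy)}{|b(u)|},\quad \ve=\ve(u)=u^{H-1}|b(u)|^{-H}.
\end{equation}
This family is not Gaussian, so the lemmas of \cite{DHL} have to be replaced. Their substitutes come from Lemma \ref{tilt}, which is uniform in $u$ and in the whole past of the noise. Three further difficulties appear.
\begin{itemize}
\item The law of $X(0)$ is unknown. We show that its logarithmic tail is almost convex, so that rough asymptotics can be differentiated.
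\item For $H>1/2$ the drift diverges on the Pickands scale and must be cancelled by the memory of the noise. We deduce the cancellation from stationarity. Uniqueness or non-degeneracy of the most likely path is never needed.
\item There is no regeneration, and the flow need not contract. We prove that solutions nevertheless merge at a stretched exponential rate.
\end{itemize}

Over a fixed interval there are three regimes, according to whether
\begin{equation}\label{phi}
\varphi:=\lim_{u\to\infty}u^{1-2H}|b(u)|^{2H}
\end{equation}
is infinite, finite and positive, or zero. In the first, the Pickands constant appears just as for Gaussian processes. In the last, which requires $H>1/2$ and a sublinear drift, the supremum and the infimum have equivalent tails. For the fractional Brownian storage process this phenomenon was found in \cite{Pit01,DK}. Over long intervals the Gumbel law holds in all three regimes. Our assumptions are met by
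\begin{itemize}
\item[A)] polynomial and power-law potentials, among them the double well $b(x)=x-x^3$;
\item[B)] mean-reverting equations with state-dependent volatility, after a change of variable.
\end{itemize}

The paper is arranged as follows. Section 2 states the results for the marginal tail, for short horizons and for long horizons. Section 3 treats A) and B). The proofs are in Section 4, except for those of the technical lemmas, which form the Appendix.

\section{Main Results}
Let $W$ be a two-sided Brownian motion and
$$B(t)=\int_\R K(t,s)\,dW(s),\qquad K(t,s)=c_H\bigl((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\bigr),$$
where $x_+^0=\mathbf 1_{\{x>0\}}$ and $c_H>0$ is chosen so that $\Var B(t)=|t|^{2H}$. With $\Xi(s)=\sqrt2B(s)-|s|^{2H}$ and $E\subset\R$ compact, the Pickands constants are (see \cite{Pit96})
$$\HH(E)=\E\sup_{s\in E}e^{\Xi(s)},\qquad \HH=\lim_{S\to\infty}S^{-1}\HH([0,S])\in(0,\infty).$$
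We impose the following conditions on the drift.

\noindent{\bf AI}: $b$ is continuous and $x\mapsto b(x)-L_0x$ is non-increasing for some $L_0\ge0$.\\
{\bf AII}: $-b$ is eventually positive and regularly varying at $+\infty$ with index $m>0$, and $b(-x)/b(x)\to-\varrho$ as $x\to\infty$, for some $\varrho\in(0,\infty)$.\\
{\bf AIII}: $b$ is twice continuously differentiable near $+\infty$, and $x|b'(x)|+x^2|b''(x)|=O(|b(x)|)$ as $x\to\infty$.

As shown at the start of Section 4, equation \eqref{sde} then has a stationary solution $X$, which is unique in law.

\subsection{The marginal tail}
Put $b_\infty(y)=-y^m$ for $y\ge0$ and $b_\infty(y)=\varrho|y|^m$ for $y<0$. For $g\in L^2(\R)$ let $Kg(t)=\int K(t,s)g(s)\,ds$. We shall see that $dy=b_\infty(y)\,dt+d(Kg)$ has exactly one solution $y^g$ on $(-\infty,0]$ of at most linear growth. Define
$$V=V(H,m,\varrho)=\inf\Bigl\{\tfrac12\|g\|_2^2:\ y^g(0)=1\Bigr\},\qquad \beta=2+2H(m-1)>0,$$
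and, for large $u$,
$$p(u)=\pk{X(0)>u},\quad \lambda(u)=\beta Vu^{1-2H}|b(u)|^{2H},\quad
\Delta(u)=\Bigl(\frac{\sqrt2}{\lambda(u)}\Bigr)^{1/H},\quad \Lambda(u)=\HH\,\frac{p(u)}{\Delta(u)}.$$

\begin{theo}\label{T1}
Under {\bf AI--AIII} we have $V\in(0,\infty)$ and, as $u\to\infty$,
$$\ln p(u)\sim-Vu^{2-2H}|b(u)|^{2H},\qquad \frac{p(u+x/\lambda(u))}{p(u)}\to e^{-x},\quad x\in\R.$$
\end{theo}
For power-law drifts with $m>0$, the first relation is the prediction of \cite{MS}. The second places the stationary law in the Gumbel max-domain of attraction.

\subsection{Short time horizons}
\begin{theo}\label{T2}
Assume {\bf AI--AIII}. Let $T_u>0$ satisfy $\ln(1+T_u)=o(|\ln p(u)|)$ and $T_u/\Delta(u)\to S\in[0,\infty]$ as $u\to\infty$.\\
i) If $S=\infty$, then
$$\pk{\sup_{0\le t\le T_u}X(t)>u}\sim T_u\Lambda(u)=\HH\,T_u\Bigl(\frac{\beta V}{\sqrt2}\Bigr)^{1/H}u^{1/H-2}\,b(u)^2\,p(u).$$
ii) If $S\in(0,\infty)$, then $\pk{\sup_{0\le t\le T_u}X(t)>u}\sim\HH([0,S])\,p(u)$.\\
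iii) If $S=0$, then $\pk{\sup_{0\le t\le T_u}X(t)>u}\sim\pk{\inf_{0\le t\le T_u}X(t)>u}\sim p(u)$.
\end{theo}
For a fixed horizon these cases correspond to $\varphi=\infty$, $\varphi\in(0,\infty)$ and $\varphi=0$ in \eqref{phi}. In particular i) applies if $m>1-1/(2H)$, and iii) if $m<1-1/(2H)$.

\subsection{Long time horizons}
Let $\tau_u=\inf\{t\ge0:X(t)>u\}$. For a fixed large $u_0$, put $d_T=\inf\{u\ge u_0:\Lambda(u)\le1/T\}$.

\begin{theo}\label{T3}
Assume {\bf AI--AIII}. As $u\to\infty$,
\begin{equation}\label{expo}
\pk{\Lambda(u)\tau_u>y}\to e^{-y},\quad y>0,
\end{equation}
and $\E\tau_u\sim1/\Lambda(u)$. As $T\to\infty$, we have $\lambda(d_T)\sim\beta d_T^{-1}\ln T$ and
\begin{equation}\label{gumbel}
\pk{\lambda(d_T)\Bigl(\sup_{0\le t\le T}X(t)-d_T\Bigr)\le x}\to\exp(-e^{-x}),\quad x\in\R.
\end{equation}
Both \eqref{expo} and \eqref{gumbel} also hold for the solution of \eqref{sde} with an arbitrary initial value at time $0$.
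\end{theo}

\begin{remarks}\label{rem}
i) For $H=1/2$ the stationary density is proportional to $\exp(2\int_0^xb)$. Hence $V=2/(m+1)$, $\lambda(u)=2|b(u)|$ and, since $\HH=1$, $\Lambda(u)=2b(u)^2p(u)$. This is the classical rate for diffusions.\\
ii) For $b(x)=-x$ the variable $X(0)$ is Gaussian with variance $\Gamma(2H+1)/2$. Hence $V(H,1,1)=1/\Gamma(2H+1)$.\\
iii) We have no closed form for $V$ in general; see \cite{MS} for numerical values. The rate $\Lambda$ and the centering $d_T$ are expressed through the marginal tail $p$, of which we give only the properties in Theorem \ref{T1}. Already for $H=1/2$, the exact asymptotics of $p$ depends on the values of $b$ on the whole line.
\end{remarks}

\section{Applications}
In this section $\mathcal G$ is a standard Gumbel random variable.

\subsection{Polynomial and power-law potentials}
Let $k>0$. Suppose that $b$ is a polynomial of odd degree $m$ with leading term $-kx^m$, or that $b(x)=-k\sgn(x)|x|^m$ with $m>0$. Then {\bf AI--AIII} hold with $\varrho=1$, and Theorems \ref{T1}--\ref{T3} take the following form.

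\begin{korr}
With $v=k^{2H}V(H,m,1)$ we have $\ln p(u)\sim-vu^\beta$, $d_T\sim(v^{-1}\ln T)^{1/\beta}$ and
$$\beta v^{1/\beta}(\ln T)^{1-1/\beta}\Bigl(\sup_{0\le t\le T}X(t)-d_T\Bigr)\stackrel d\to\mathcal G,\quad T\to\infty.$$
For fixed $T>0$ and $u\to\infty$,
$$\frac{\pk{\sup_{0\le t\le T}X(t)>u}}{p(u)}\sim
\begin{cases}\HH\,T(\beta v/\sqrt2)^{1/H}u^{(\beta-1)/H},&\beta>1,\\
\HH([0,T(v/\sqrt2)^{1/H}]),&\beta=1,\\ 1,&\beta<1.\end{cases}$$
\end{korr}
For the double well $\beta=2+4H$, so the last ratio grows like $u^{4+1/H}$.

\subsection{State-dependent volatility}
For $H>1/2$, $k>0$ and $r\in(0,1)$, consider the Young equation
\begin{equation}\label{mult}
dU=-kU\,dt+(1+U^2)^{r/2}\,dB.
\end{equation}
Let $f'=(1+f^2)^{r/2}$ and $f(0)=0$. By the chain rule $U=f(X)$, where $X$ solves \eqref{sde} with $b=-kf/f'$. Here $b'=-k+krf^2/(1+f^2)$ is not constant, so $X$ is not an Ornstein--Uhlenbeck process. We have $b(x)\sim-k(1-r)x$, $xb''(x)\to0$ and $xf'(x)/f(x)\to1/(1-r)$. Thus {\bf AI--AIII} hold with $m=\varrho=1$, and Remark \ref{rem} ii) gives explicit constants.

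\begin{korr}
Every solution of \eqref{mult} satisfies
$$2(1-r)\ln T\,\Bigl(\frac{\sup_{0\le t\le T}U(t)}{f(d_T)}-1\Bigr)\stackrel d\to\mathcal G,\qquad
d_T\sim\frac{\sqrt{\Gamma(2H+1)\ln T}}{(k(1-r))^H},\quad T\to\infty.$$
\end{korr}

\section{Proofs}
The letters $C,c$ denote positive constants whose values may differ between occurrences. They do not depend on $u$, which is always large. We write $\Psi$ for the standard normal tail and $\theta_tw=w(t+\cdot)-w(t)$. Gaussian suprema are bounded by the Borell--TIS inequality: an a.s.\ finite supremum of centered jointly Gaussian variables with variances at most $\sigma^2$ has finite mean, and exceeds it by $y$ with probability at most $e^{-y^2/(2\sigma^2)}$.

By {\bf AII}, the uniform convergence theorem and Potter's bounds \cite[Theorems 1.5.2, 1.5.6]{BGT}, $b_u\to b_\infty$ locally uniformly on $\R$, and there is $a>0$ such that each of $b,b_u,b_\infty$ is at most $-1$ on $[a,\infty)$ and at least $1$ on $(-\infty,-a]$. The function $\ve(u)^{-2}$ is regularly varying with index $\beta$, so $\ve\to0$.

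A \emph{solution driven by} a continuous function $w$ is a continuous $x$ with $x(t)-x(s)=\int_s^tb(x)+w(t)-w(s)$ for $s\le t$. By {\bf AI}, solutions exist and are unique forward in time. Suppose that $\tilde x$ is driven by $w+h$, with $h$ absolutely continuous and non-decreasing, and that $\tilde x(s)\ge x(s)$. Then Gronwall's lemma gives
\begin{equation}\label{comp}
0\le\tilde x(t)-x(t)\le e^{L_0(t-s)}\bigl(\tilde x(s)-x(s)+h(t)-h(s)\bigr),\quad t\ge s.
\end{equation}
If $|x(s)|\le(t-s)/2$ for some $s\le t$, then
\begin{equation}\label{storage}
|x(t)|\le a+Q_t(w),\qquad Q_t(w):=\sup_{r\le t}\bigl(|w(t)-w(r)|-(t-r)/2\bigr).
\end{equation}
To see this, integrate the equation from the last visit to $[-a,a]$ in $[s,t]$, or from $s$ if there is none. The same bound holds for the drifts $b_u$ and $b_\infty$. Fix $H'\in(H,1)$ and set
$$\|w\|_{(t)}=\sup_{r\in\R}\frac{|w(r)-w(t)|}{(1+|r-t|)^{H'}}.$$
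Since $Q_t(w)\le C(1+\|w\|_{(t)})^{1/(1-H')}$ and $\|B\|_{(t)}<\infty$ a.s.,
\begin{equation}\label{Qtail}
\pk{Q_t(B)>y}\le Ce^{-y^c},\quad y>0,\ t\in\R.
\end{equation}
The next lemma is proved in the Appendix.

\begin{lem}\label{sync}
There is $\gamma>0$ such that, for every large $L$, the following holds with probability at least $1-e^{-L^\gamma}$. Any two solutions driven by $B$ that lie in $[-\sqrt L,\sqrt L]$ at time $0$ differ by at most $e^{-L^\gamma}$ on $[L,\infty)$.
\end{lem}

Apply the lemma from the times $-2L$, $L\in\mathbb N$, and use \eqref{storage}, \eqref{Qtail} and the Borel--Cantelli lemma. It follows that the solutions started from $0$ at time $s$ converge a.s., locally uniformly, as $s\to-\infty$. The limit $X$ solves \eqref{sde} and satisfies \eqref{storage}. Moreover, $X(t)$ is a fixed measurable function of $\theta_tB|_{(-\infty,0]}$, so $X$ is stationary. Any solution $x$ on $[0,\infty)$ satisfies a.s.
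\begin{equation}\label{forget}
\sup_{t\ge L}|x(t)-X(t)|\le e^{-L^\gamma}\quad\text{for all large }L\in\mathbb N,
\end{equation}
which gives uniqueness in law. By the same construction, $|Y_u(t)|\le a+Q_t(\ve B)$ in \eqref{resc}.

\subsection{Proof of Theorem \ref{T1}}
\subsubsection{Logarithmic asymptotics}
Let $\mathcal X$ be the separable Banach space of continuous $w$ on $(-\infty,0]$ with $w(0)=0$ and $w(t)=o(|t|)$ at $-\infty$, normed by $\sup_t|w(t)|/(1+|t|)$. By Schilder's theorem for Gaussian measures \cite[Section 3.4]{DS}, $\ve B$ satisfies the large deviation principle in $\mathcal X$ with speed $\ve^{-2}$ and good rate function $I(w)=\inf\{\frac12\|g\|_2^2:Kg=w\text{ on }(-\infty,0]\}$.

For $w\in\mathcal X$, the equation with drift $b_\infty$ has at most one solution on $(-\infty,0]$ of at most linear growth. Indeed, the distance $D$ between two such solutions $y,\tilde y$ is non-increasing, and
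$$|b_\infty(y)-b_\infty(\tilde y)|\ge cD\,(|y|+|\tilde y|)^{m-1}.$$
If $D(t_1)>0$, then $-D'(t)\ge cD(t)(1+|t|)^{\min(m,1)-1}$ for $t\le t_1$. So $D$ grows faster than linearly at $-\infty$, a contradiction.

If $w_n\to w$ in $\mathcal X$, then $|w_n(t)|\le C+|t|/2$ for all $n$, and hence $Q_t(w_n)\le2C+|t|$. By \eqref{storage} and the Arzel\`a--Ascoli theorem, a solution of at most linear growth exists. Denote its value at $0$ by $F(w)$. The same compactness, together with uniqueness, gives more. Let $u_n\to\infty$, the value $u_n=\infty$ being allowed, and let $y_n$ have drift $b_{u_n}$, be driven by $w_n$ and satisfy \eqref{storage}. Then $y_n(0)\to F(w)$.

Thus $F$ is continuous, and for $\delta>0$ each $w$ has a neighbourhood $O$ such that $|Y_u(0)-F(\ve B)|\le\delta$ on $\{\ve B\in O\}$ for large $u$. Covering the level sets of $I$ by finitely many such neighbourhoods, we obtain
\begin{equation}\label{equiv}
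\ve^2\ln\pk{|Y_u(0)-F(\ve B)|>\delta}\to-\infty.
\end{equation}
Therefore $Y_u(0)$ satisfies the large deviation principle with good rate function $J(y)=\inf\{I(w):F(w)=y\}$, and $J(1)=V$.

For $\alpha>0$, the map $w\mapsto\alpha w(\alpha^{m-1}\cdot)$ multiplies $F$ by $\alpha$ and $I$ by $\alpha^\beta$. Hence $J(y)=Vy^\beta$ for $y>0$. We have $V>0$, because $I$ is good and $F(0)=0$. For $g=\mathbf 1_{[-1,0]}$, the function $Kg$ is constant before $-1$ and has positive derivative on $(-1,0]$, so $F(Kg)>0$ and $V<\infty$. Consequently
\begin{equation}\label{ldp}
\ve^2\ln\pk{Y_u(0)>y}\to-Vy^\beta,\quad y>0,
\end{equation}
and the case $y=1$ is the first claim.

\subsubsection{Freezing the past}\label{freeze}
We call an event \emph{negligible} if its probability is $O(e^{-(V+1)/\ve^2})$. By {\bf AIII}, there are functions $\widehat b_u$, bounded in $C^2(\R)$ uniformly in $u$, that agree with $b_u$ on $[1/2,3/2]$. Fix $t_0>0$ so small that $2t_0\sup|\widehat b_u|\le1/8$ and that, outside a negligible event, $\ve B$ oscillates by at most $1/8$ on $[-t_0,t_0]$. Let $\widehat Y$ solve \eqref{resc} on this interval with drift $\widehat b_u$ and with $\widehat Y(-t_0)=Y_u(-t_0)$.

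Outside that event, if one of $Y_u,\widehat Y$ visits $[7/8,9/8]$, then it stays in $[5/8,11/8]$ on all of $[-t_0,t_0]$ and solves both equations. So, outside a negligible event,
\begin{equation}\label{band}
\text{$Y_u=\widehat Y$ on $[-t_0,t_0]$, or both stay above $9/8$, or both stay below $7/8$.}
\end{equation}
As in \cite{Hai}, we split the noise into an innovation and a contribution of the past:
$$B(t)-B(-t_0)=R(t)+\overline B(t),\qquad R(t)=c_H\int_{-t_0}^t(t-s)^{H-1/2}dW(s).$$
Let $\mathcal F$ be generated by the increments of $W$ before $-t_0$. Then $R$ is independent of $\mathcal F$, while $\overline B$ and $Y_u(-t_0)$ are $\mathcal F$-measurable. The Gaussian process $\overline B$ is smooth on $(-t_0,\infty)$.

Finally, put $q=(\sqrt2\,\ve/(\beta V))^{1/H}$ and $N=t_0/q$, so that $N^{2H}$ is a constant multiple of $\ve^{-2}$. Define
$$\chi(s)=\beta V\ve^{-2}(Y_u(qs)-1)=\lambda(u)\bigl(X(\Delta(u)s)-u\bigr),\qquad \hc(s)=\beta V\ve^{-2}(\widehat Y(qs)-1).$$
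The process $\chi$ is stationary, and $\hc$ is defined for $|s|\le N$.

\subsubsection{Convexity}
We shall show that there is $c_0>0$ such that, uniformly in $|t|\le N$,
\begin{gather}
\pk{\hc(t)>x}/p(u)\to e^{-x}\quad\text{locally uniformly in }x\in\R,\label{m1}\\
\pk{\hc(t)>x}\le2p(u)e^{-x/2},\quad\pk{\hc(t)>-x}\le2p(u)e^{2x},\quad 0\le x\le c_0\ve^{-2}.\label{m2}
\end{gather}
By \eqref{band}, the second claim of the theorem follows from \eqref{m1}. The argument is a nonlinear form of the fact that Gaussian smoothing makes a function semi-log-convex, which is exploited, e.g., in \cite{EL}.

Let $\xi=(W(0)-W(-t_0))/\sqrt{t_0}$. On $[-t_0,0]$ write $R=\xi h+R^\perp$, where $h(t)=\E[\xi R(t)]=c(t+t_0)^{H+1/2}$ and $R^\perp$ is independent of $\xi$. Let $y_z$ be the solution with drift $\widehat b_u$ and initial value $Y_u(-t_0)$, driven by $\ve(\overline B+R^\perp)+zh$. Then $\widehat Y=y_{\ve\xi}$ and
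$$\partial_zy_z(t)=\int_{-t_0}^t\exp\Bigl(\int_s^t\widehat b_u'(y_z(r))\,dr\Bigr)dh(s).$$
Hence $c\le\partial_zy_z(0)\le C$ and $|\partial_z^2y_z(0)|\le C$. The inverse $\rho$ of $z\mapsto y_z(0)$ is independent of $\xi$ and satisfies $c\le\rho'\le C$ and $|\rho''|\le C$. We have
$$\pk{\widehat Y(0)>y}=\E\,\Psi(\rho(y)/\ve).$$
For a large constant $M$, the contribution of $\{\rho(1)>M\}$ is $O(e^{-(V+1)/\ve^2})$ when $|y-1|\le1/8$. Put $\pi_u(y)=\E[\Psi(\rho(y)/\ve);\rho(1)\le M]$. By \eqref{ldp}, \eqref{band} and stationarity,
\begin{equation}\label{same}
\pi_u(y)\sim\pk{Y_u(0)>y}\sim\pk{\widehat Y(t)>y}
\end{equation}
uniformly for $|t|\le t_0$ and $y$ in a fixed neighbourhood of $1$.

Recall that $(\ln\Psi)''\ge-1$ and $|(\ln\Psi)'(z)|\le1+z_+$. So on $\{\rho(1)\le M\}$ the function $\ve^2\ln\Psi(\rho(y)/\ve)+Cy^2$ is convex near $1$, for a deterministic $C$. Mixtures of log-convex functions are log-convex, by H\"older's inequality. Hence $\ve^2\ln\pi_u(y)+Cy^2$ is convex near $1$. By \eqref{ldp} and \eqref{same} it converges to the smooth function $-Vy^\beta+Cy^2$, so its derivative converges locally uniformly. That is,
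$$\ve^2(\ln\pi_u)'(y)\to-\beta Vy^{\beta-1}$$
uniformly near $1$. Integrating from $1$ to $1+\ve^2x/(\beta V)$ and using \eqref{same}, we get \eqref{m1} and \eqref{m2}. \QED

\subsection{Proof of Theorem \ref{T2}}
\subsubsection{Local structure of $\chi$}
We need a Pickands lemma and a bound on double exceedances. Both are proved in the Appendix.

\begin{lem}\label{pick}
For every non-empty compact $E\subset\R$, as $u\to\infty$,
$$\frac{\pk{\sup_E\chi>0}}{p(u)}\to\HH(E),\qquad\frac{\pk{\inf_E\chi>0}}{p(u)}\to\E\inf_{s\in E}e^{\Xi(s)}.$$
\end{lem}

\begin{lem}\label{pair}
For all $t>0$ and all large $u$,
$$\pk{\chi(0)>0,\ \chi(t)>0}\le Cp(u)\exp\bigl(-c\min(t^{2H},\ve^{-2})\bigr).$$
\end{lem}

For $E=[0,S]$, both limits in Lemma \ref{pick} are continuous in $S$ and equal $1$ at $S=0$. By monotonicity in the length of the interval, this proves ii) and iii).

\subsubsection{The double sum}
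In case i), $T:=T_u/\Delta(u)\to\infty$ and $\ln T=o(\ve^{-2})$. Let $\Theta(u)=\pk{\sup_{[0,T]}\chi>0}$ and fix $n,k\in\mathbb N$.

\noindent\underline{\it Upper bound}. Cover $[0,T]$ by $\lceil T/n\rceil$ intervals of length $n$. Lemma \ref{pick} gives
$$\limsup_{u\to\infty}\frac{\Theta(u)}{Tp(u)}\le\frac{\HH([0,n])}n,$$
and the right-hand side tends to $\HH$ as $n\to\infty$.

\noindent\underline{\it Lower bound}. As in \cite{Pic,Alb}, we pass to a grid. Let $A_i=\{\max_{0\le j<kn}\chi(in+j/k)>0\}$ and
$$\delta_k=\HH([0,1])-\HH(\{0,1/k,\dots,1-1/k\}).$$
By dominated convergence, $\delta_k\to0$. If $\sup_{[0,n]}\chi>0$ and $A_0$ fails, then in one of $n$ unit intervals $\chi$ exceeds $0$ without doing so on the grid. Hence
$$\liminf_{u\to\infty}\pk{A_0}/p(u)\ge\HH([0,n])-n\delta_k.$$
There are at most $j$ pairs of grid points at distance $j/k$ with the first point in a given block and the second in a later block. By Lemma \ref{pair},
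$$\sum_{0\le i<i'<\lfloor T/n\rfloor}\pk{A_i\cap A_{i'}}\le\frac Tn\,Cp(u)\sum_{1\le j\le kT}j\bigl(e^{-c(j/k)^{2H}}+e^{-c/\ve^2}\bigr)\le\frac Tn\,p(u)(C_k+o(1)),$$
where $C_k$ does not depend on $n$. Bonferroni's inequality now yields
$$\liminf_{u\to\infty}\frac{\Theta(u)}{Tp(u)}\ge\frac{\HH([0,n])}n-\delta_k-\frac{C_k}n.$$
Let $n\to\infty$ and then $k\to\infty$. \QED

\subsection{Proof of Theorem \ref{T3}}
The function $\Delta$ is regularly varying and $u\lambda(u)\to\infty$. So Theorem \ref{T1} and the monotonicity of $p$ give
\begin{equation}\label{Lam}
\Lambda(u+x_u/\lambda(u))\sim e^{-x}\Lambda(u)\quad\text{if }x_u\to x,\qquad \ln\Lambda(u)\sim-V\ve^{-2}.
\end{equation}
We use two facts about the Cameron--Martin space of $B$. Its squared norm $\|h\|_B^2$ is a constant multiple of $\int|\widehat{h'}(\omega)|^2|\omega|^{2H-1}d\omega$, where $\widehat{h'}$ is the Fourier transform of $h'$. Hence the ramps $e_{s,t}(r)=\int_0^r\mathbf 1_{[s,t]}$ satisfy
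\begin{equation}\label{ramp}
\langle e_{s,t},e_{s',t'}\rangle_B=C_H\Cov\bigl(B^\circ(t)-B^\circ(s),\,B^\circ(t')-B^\circ(s')\bigr),
\end{equation}
where $B^\circ$ is an fBm with index $1-H$. Further, by \cite{KL}, for every measurable $A$ with $0<\pk{B\in A}<1$,
\begin{equation}\label{shift}
\bigl|\Psi^{-1}(\pk{B+h\in A})-\Psi^{-1}(\pk{B\in A})\bigr|\le\|h\|_B.
\end{equation}

\subsubsection{A finitely dependent approximation}
Fix an integer $\alpha\ge3/(1-H)$. For a large integer $L$ put $\ell=L^\alpha$ and $\eta(t)=t/L^2$. Let $\psi$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Define $\widetilde B$ like $B$, with $r_+^{H-1/2}$ replaced by $r_+^{H-1/2}\psi(r/\ell)$ in the kernel $K$. Then $B-\widetilde B$ is continuously differentiable. By scaling, its derivative has the law of $\ell^{H-1}G(\cdot/\ell)$, for a fixed continuous stationary Gaussian process $G$. Thus
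\begin{equation}\label{rest}
\pk{\sup_{[-L,L]}|(B-\widetilde B)'|>L^{-2}}\le e^{-cL^2}.
\end{equation}
Let $I_j$ be the indicator that $X$ exceeds $u$ on $[jL,(j+1)L]$. Let $J_j(w)$ be the indicator that the solution driven by $w$, started from $0$ at time $(j-1)L$, exceeds $u+e^{-L^\gamma}$ on the same interval. The sequence $I_j^*=J_j(\widetilde B-\eta)$ is stationary, and groups of its terms at index distance at least $\ell$ are independent.

By Lemma \ref{sync}, \eqref{comp}--\eqref{Qtail} and \eqref{rest}, outside an event of probability $e^{-L^c}$ we have
$$J_j(B-2\eta)\le I_j^*\le J_j(B)\le I_j,$$
and $J_j(B)=1$ whenever $X$ exceeds $u+2e^{-L^\gamma}$ on $[jL,(j+1)L]$. In $J_j(B-2\eta)$ we may replace $\eta$ by $L^{-2}e_{(j-1)L,(j+1)L}$, whose norm is at most $C/L$ by \eqref{ramp}. So \eqref{shift} gives
\begin{gather}
\pk{I_j^*>I_j}\le e^{-L^c},\label{a1}\\
\E I_j^*\ge\Psi\Bigl(\Psi^{-1}\Bigl(\mathbb P\bigl(\sup_{[0,L]}X>u+2e^{-L^\gamma}\bigr)-e^{-L^c}\Bigr)+\frac CL\Bigr)-e^{-L^c}.\label{a2}
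\end{gather}
The argument of $\Psi^{-1}$ is positive in both applications below.

\subsubsection{The limit laws}
Take $L=L_u=\lceil e^{1/\ve}\rceil$ and write $\Lambda=\Lambda(u)$. Then $L$ exceeds every power of $u$, and $e^{-L^c}$ is smaller than every power of $\Lambda$. Theorem \ref{T2} i) applies to any horizon that is a fixed power of $L$. By \eqref{Lam}, both $\E I_j$ and the argument of $\Psi^{-1}$ in \eqref{a2} are equivalent to $L\Lambda$. Since $\Psi^{-1}(L\Lambda)=O(1/\ve)=o(L)$, we get $\E I_j^*\ge(1-o(1))\E I_j$. With \eqref{a1}, this shows that
\begin{equation}\label{close}
\E|I_j-I_j^*|=o(L\Lambda).
\end{equation}
Arrange the indices in groups of $\ell^2$, separated by gaps of $\ell$. By \eqref{close} and Theorem \ref{T2} i) with horizon $\ell^2L$, a given group contains an index with $I_j^*=1$ with probability $(1+o(1))\ell^2L\Lambda\to0$. These events are independent.

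The interval $[0,y/\Lambda]$ corresponds to $(1+o(1))y/(L\Lambda)$ indices. By \eqref{close}, $I_j=I_j^*$ for all of them with probability tending to $1$. The sum of $\E I_j$ over the gaps and the last incomplete group tends to $0$. Hence
$$\pk{\sup_{[0,y/\Lambda]}X\le u}=\bigl(1-(1+o(1))\ell^2L\Lambda\bigr)^{(1+o(1))y/(\ell^2L\Lambda)}+o(1)\to e^{-y},$$
which proves \eqref{expo}.

Let $x$ be a solution with another initial value. By \eqref{forget}, $\sup_{t\ge0}|x(t)-X(t)|<\infty$ a.s., and by Theorem \ref{T2}, $\pk{\sup_{[0,L]}X>u/2}\to0$. So, with probability tending to $1$, $x$ stays below $u$ on $[0,L]$ and within $e^{-L^\gamma}=o(1/\lambda(u))$ of $X$ afterwards. In view of \eqref{Lam}, \eqref{expo} holds for $x$.

The function $\Lambda$ is right-continuous, and $\Lambda(u-)\sim\Lambda(u)$ by \eqref{Lam}. Thus $T\Lambda(d_T)\to1$, and therefore $T\Lambda(d_T+z/\lambda(d_T))\to e^{-z}$ for $z\in\R$. Now \eqref{gumbel} follows from \eqref{expo}. Also $d_T\lambda(d_T)\sim-\beta\ln\Lambda(d_T)\sim\beta\ln T$.

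\subsubsection{The mean passage time}
The independent groups above and \eqref{a1} give
\begin{equation}\label{ui1}
\pk{\tau_u>t}\le2e^{-\Lambda t/2}+te^{-L_u^c},\quad t>0.
\end{equation}
Next take any integer $L\ge1/\Lambda$. By \eqref{expo} and \eqref{Lam}, the probability in \eqref{a2} is at least $1-e^{-1}-o(1)$, so $\E I_j^*\ge1/2$. Using the indices $0,\ell,\dots,(L-1)\ell$, we find
\begin{equation}\label{ui2}
\pk{\tau_u>L^{\alpha+2}}\le2^{-L}+Le^{-L^c}.
\end{equation}
Apply \eqref{ui1} for $t\le(2/\Lambda)^{\alpha+2}$ and \eqref{ui2} beyond. This shows that $\E(\Lambda\tau_u)^2$ is bounded, so \eqref{expo} implies $\Lambda\E\tau_u\to1$. \QED

\section{Appendix}
We first establish the replacements for the two threshold-dependent lemmas of \cite{DHL}. We then prove Lemma \ref{pair} and, independently of everything else, Lemma \ref{sync}. The notation is that of Section \ref{freeze}.

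\subsection{A Piterbarg-type inequality and the Pickands lemma}
Put $Z(s)=\sqrt2q^{-H}R(qs)$. On $[-N,N]$, the process $\hc$ solves an equation whose drift has Lipschitz constant $C/N$. It is driven by $Z$ plus an $\mathcal F$-measurable function, and its initial value is $\mathcal F$-measurable.

We call a finitely supported signed measure $\mu$ \emph{balanced} if it annihilates affine functions. We write $|\mu|$ for its total variation and set
$$k_\mu(t)=-\int|s-t|^{2H}\mu(ds).$$
If $\mu$ is balanced and supported in an interval of length $d$ containing $s_0$, then Taylor's formula gives
\begin{equation}\label{kmu}
|k_\mu(t)|\le C|\mu|d^{2H}\min\bigl\{1,(d/|t-s_0|)^{2-2H}\bigr\}\le C|\mu|d^{2H}\min\bigl\{1,(d/|t-s_0|)^{1-H}\bigr\}.
\end{equation}

\begin{lem}\label{tilt}
Let $\mu$ be balanced and supported in an interval of length $d$ inside $[-N/2,N/2]$. Put $\zeta=\int Z\,d\mu$ and $r=C|\mu|d^{2H}(d/N)^{1-H}$, with a suitable constant $C$. Then $|\Var\zeta-\int k_\mu d\mu|\le|\mu|r$, and for all $|t|\le N$ and $x\in\R$,
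$$\pk{\hc(t)>x-k_\mu(t)+r}\le\E\bigl[e^{\zeta-\frac12\Var\zeta};\ \hc(t)>x\bigr]\le\pk{\hc(t)>x-k_\mu(t)-r}.$$
The same bounds hold conditionally on $\mathcal F$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{tilt}.} We have
$$\Cov(R(s),R(t))=\tfrac12\bigl((s+t_0)^{2H}+(t+t_0)^{2H}-|s-t|^{2H}\bigr)-\Cov(\overline B(s),\overline B(t)).$$
Hence the second derivative in $s$ of $\Cov(Z(s),Z(t))+|s-t|^{2H}$ is $O(N^{2H-2})$, uniformly for $|s|\le N/2$ and $|t|\le N$. So $k(t)=\Cov(\zeta,Z(t))$ satisfies
$$|k(t)-k_\mu(t)|\le C|\mu|d^2N^{2H-2}\le C|\mu|d^{2H}(d/N)^{1-H}.$$
This gives the bound on $\Var\zeta=\int k\,d\mu$. By the Cameron--Martin formula, the weight $e^{\zeta-\frac12\Var\zeta}$ replaces $Z$ by $Z+k$ and leaves $\mathcal F$ unaffected. Let $\hc^{\,k}$ be the corresponding solution. Gronwall's lemma and \eqref{kmu} give, for every realisation of the noise,
$$|\hc^{\,k}(t)-\hc(t)-k(t)|\le\frac CN\int_{-N}^N|k(s)|\,ds\le C|\mu|d^{2H}(d/N)^{1-H}.$$
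The claim follows. \QED

Fix $S>0$. Let $\Omega_S$ be the H\"older norm of order $H/2$ on $[-S,S]$, supremum included, of $Z$ minus its affine interpolant at $\pm S$.

\begin{lem}\label{pit}
For every $\vartheta>0$, all large $u$, and all $|t|\le S$, $0\le x\le c_0\ve^{-2}/2$ and $y\ge0$,
$$\pk{\hc(t)>-x,\ \Omega_S>y}\le C_{S,\vartheta}\,p(u)\,e^{2x-\vartheta y}.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{pit}.} Let $[s-d,s+d]$, with $d=S2^{-i}$, be one of the $2^i$ dyadic subintervals of $[-S,S]$ of generation $i\ge0$. Put $D=d^{-H}(Z(s-d)-2Z(s)+Z(s+d))$. For $\zeta=\pm\vartheta D$, the quantities $\Var\zeta$, $|k_\mu|$ and $r$ in Lemma \ref{tilt} are at most $C_{S,\vartheta}$. By Markov's inequality and \eqref{m2},
$$\pk{\hc(t)>-x,\ |D|>(i+1)y}\le C_{S,\vartheta}\,p(u)\,e^{2x-\vartheta(i+1)y}.$$
Let $\Omega'$ be the supremum of $|D|/(i+1)$ over all dyadic subintervals. For $\vartheta y\ge1$, summation gives the asserted bound with $\Omega'$ in place of $\Omega_S$. For $\vartheta y<1$, that bound follows from \eqref{m2}.

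In the Faber--Schauder expansion of $Z$, the tent functions of generation $i$ together have H\"older norm at most $C_S(i+1)2^{-iH/2}\Omega'$. Hence $\Omega_S\le C_S\Omega'$. As $\vartheta$ is arbitrary, the lemma follows. \QED

\noindent{\bf Proof of Lemma \ref{pick}.} Outside a negligible event we have $\sup_{|t|\le Sq}|B(t)|\le C_S$ and $\sup_{|t|\le t_0/2}\ve|\overline B''(t)|\le C$. Then $\widehat Y$, and hence $\widehat b_u(\widehat Y)$, oscillates by at most $C_S\ve$ on $[-Sq,Sq]$, because $q=o(\ve)$. It follows that, on $[-S,S]$,
\begin{equation}\label{aff}
\begin{gathered}
\hc\text{ oscillates by at most }C_S/\ve,\text{ and}\\
\hc-Z\text{ is within }C_S\ve^{-2}(q\ve+q^2)=o(1)\text{ of an affine function.}
\end{gathered}
\end{equation}
Let $M\in\mathbb N$. By \eqref{band} and \eqref{ldp}, on $\{\chi(0)\vee\hc(0)>-M\}$ the processes $\chi$ and $\hc$ coincide outside an event of probability $o(p(u))$. So they have the same conditional limits.

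\noindent\underline{\it Step 1: tightness}. Condition on $\chi(0)>-M$. By \eqref{m1}, $\chi(0)$ is tight. By \eqref{m1} and stationarity, $\chi(\pm S)$ are bounded above in probability. By \eqref{aff} and Lemma \ref{pit}, $\chi$ is the sum of an affine function and a process that is tight in $C[-S,S]$. The affine function is tight at $0$ and bounded above in probability at both endpoints, so it is tight. Hence $\chi$ is tight in $C(\R)$.

Pass to a subsequence along which these conditional laws converge for every $M$. By \eqref{m1} the limits are consistent. They define a $\sigma$-finite measure $\nu$ on $C(\R)$ such that
\begin{equation}\label{vague}
p(u)^{-1}\E\,\Phi(\chi)\to\int\Phi\,d\nu
\end{equation}
for every bounded continuous $\Phi$ that vanishes on some set $\{f:f(0)\le-M\}$. If $\Phi$ vanishes on $\{f(0)\wedge f(s)\le-M\}$, then \eqref{vague} applies both to $\Phi$ and to $f\mapsto\Phi(f(\cdot-s))$. Since $\chi$ is stationary, $\nu$ is therefore invariant under time shifts. This invariance is familiar from the theory of tail processes \cite{BS}.

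\noindent\underline{\it Step 2: the limit up to a linear term}. Fix a balanced $\mu$. In Lemma \ref{tilt} we then have $r\to0$, and the same lemma for $2\mu$ provides uniform integrability. By \eqref{m1} and \eqref{aff},
$$\int_{\{f(0)>x\}}e^{\int f\,d\mu}\,\nu(df)=\exp\Bigl(\tfrac12\int k_\mu\,d\mu+k_\mu(0)-x\Bigr)=e^{-x}\,\E e^{\int\Xi\,d\mu}.$$
So under $\nu$ the value $f(0)$ has density $e^{-x}$. Given this value, the function $s\mapsto f(s)-f(0)-s(f(1)-f(0))$ has the law of $s\mapsto\Xi(s)-s\Xi(1)$. Since $B(s)/s\to0$ a.s., the limit
$$\kappa(f)=\lim_{s\to\infty}\frac{f(s)+s^{2H}}s$$
exists and is finite $\nu$-a.e. Write $f(s)=f(0)+\Xi_f(s)+\kappa(f)s$. Adding an affine function to $f$ does not change $\Xi_f$. Hence the image of $\nu$ under $f\mapsto(f(0),\Xi_f)$ is $e^{-x}dx\otimes\mathrm{Law}(\Xi)$.

\noindent\underline{\it Step 3: the linear term vanishes}. The functional $\kappa$ is shift invariant, because $(s+t)^{2H}-s^{2H}=o(s)$. For $\delta>0$, $x\in\R$ and $s<0$, the invariance of $\nu$ and the identity $\E e^{\Xi(s)}=1$ give
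$$\nu(\kappa>\delta,\,f(0)>x)=\nu(\kappa>\delta,\,f(s)>x)\le\nu\bigl(f(0)+\Xi_f(s)>x+\delta|s|\bigr)=e^{-x-\delta|s|}.$$
Letting $s\to-\infty$, we get $\kappa\le0$ a.e. Using $s\to+\infty$ in the same way, we get $\kappa\ge0$ a.e. Thus $\nu=\int e^{-x}\,\mathrm{Law}(x+\Xi)\,dx$, whatever the subsequence.

\noindent\underline{\it Step 4: removing the conditioning}. Let $E\subset[-S,S]$. We claim that
\begin{equation}\label{low}
\lim_{M\to\infty}\limsup_{u\to\infty}p(u)^{-1}\pk{\sup_{[-S,S]}\chi>0,\ \chi(0)\le-M}=0.
\end{equation}
Suppose that $\sup_{[-S,S]}\chi>0$ and $-j-1<\chi(-S)\vee\chi(S)\le-j$, with $j\in\mathbb N$. Outside a negligible event, \eqref{band} and \eqref{aff} then give $\chi=\hc$, $j\le C_S/\ve$ and $\Omega_S>j-1$. By Lemma \ref{pit} with $\vartheta=3$, the contribution of all $j\ge j_0$ is at most $(C_Se^{-j_0}+o(1))p(u)$. By stationarity, the remaining contribution is at most
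$$\sum_\pm\pk{\chi(0)>-j_0,\ \chi(\pm S)\le-M}.$$
By Step 1, its ratio to $p(u)$ vanishes as $u\to\infty$ and then $M\to\infty$. This proves \eqref{low}.

The sets $\{\sup_Ef>0\}$ and $\{\inf_Ef>0\}$ have $\nu$-null boundaries, and their measures are $\HH(E)$ and $\E\inf_Ee^\Xi$. The lemma follows from \eqref{vague} and \eqref{low}. \QED

\subsection{Proof of Lemma \ref{pair}}\mbox{}

\noindent\underline{\it Case $t\le N$}. We use a second difference at $0$, which is typically very negative if $\chi(0)>0$ and small if $\chi(t)>0$. For small constants $\alpha,\vartheta>0$, put
$$s=\alpha t,\qquad z=\vartheta s^{2H},\qquad \zeta=\vartheta\bigl(Z(-s)-2Z(0)+Z(s)\bigr).$$
In Lemma \ref{tilt} we have $k_\mu(0)=-2z$ and $\Var\zeta\le C\vartheta z$. By \eqref{kmu}, $|k_\mu(t)|+r\le C\alpha^{1-H}z\le z/10$ once $\alpha$ is small. For small $\vartheta$ we also have $2z\le c_0\ve^{-2}$ and $\Var\zeta\le z/2$. So \eqref{m2} gives
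$$\E[e^\zeta;\,\hc(0)>0]\le2p(u)e^{z/4-19z/20},\qquad\E[e^{-\zeta};\,\hc(t)>0]\le2p(u)e^{z/4+z/5}.$$
By the Cauchy--Schwarz inequality, $\pk{\hc(0)>0,\hc(t)>0}\le2p(u)e^{-z/8}$. Passing from $\hc$ to $\chi$ adds the probability of a negligible event, which is $O(p(u)e^{-c/\ve^2})$.

\noindent\underline{\it Case $t>N$}. It suffices to show that
\begin{equation}\label{far}
\limsup_{u\to\infty}\ \sup_{t\ge t_0}\ \ve^2\ln\pk{Y_u(0)>1,\ Y_u(t)>1}<-V.
\end{equation}
Suppose that this fails along $u_n\to\infty$ and $t_n\to t\in[t_0,\infty]$, and put $\ve_n=\ve(u_n)$. The pairs $(\ve_nB,\ve_n\theta_{t_n}B)$ are exponentially tight in $\mathcal X^2$, because their marginals are.

A continuous linear functional of $(B,\theta_{t_n}B)$ has the form $\int(g_1(s)+g_2(s-t_n))\,dW(s)$ with $g_1,g_2\in L^2$. Its variance converges to that for $(B,\theta_tB)$ if $t<\infty$, and to that for two independent copies of $B$ if $t=\infty$. For an exponentially tight family, the large deviation upper bound holds with the Legendre transform of the limiting logarithmic moment generating function \cite[Theorem 4.5.3 and Lemma 1.2.18]{DZ}. Here that transform is the rate function of the limiting Gaussian pair.

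By \eqref{equiv} and stationarity, the minimum of this rate over $\{(w,\tilde w):F(w)\ge1,F(\tilde w)\ge1\}$ is at most $V$. For $t=\infty$ the minimum equals $2V$, so $t<\infty$. Thus there is $g$ with $\frac12\|g\|_2^2\le V$ such that $y^g$, continued forward in time, satisfies $y^g(0)\ge1$ and $y^g(t)\ge1$. Since $J(y)=Vy^\beta$, both values equal $1$. As $y^g(0)$ depends only on $g\mathbf 1_{(-\infty,0]}$, we also have $g=0$ a.e.\ on $(0,\infty)$.

Choose $t'\in(0,t)$ with $1/2\le y^g\le2$ on $[t',t]$, and replace $g$ by $g+\delta\mathbf 1_{[t',t]}$. Up to time $t$, this adds the non-decreasing function $c\delta(\cdot-t')_+^{H+1/2}$ to $Kg$. Since $b_\infty$ is Lipschitz on $[1/2,3]$, the value at $t$ increases by at least $c\delta$ for small $\delta>0$. Hence
$$V(1+c\delta)^\beta\le V+\delta^2(t-t')/2,$$
which is false for small $\delta$. This proves \eqref{far}. \QED

\subsection{Proof of Lemma \ref{sync}}
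We extract independent impulses from $B$ and use Doeblin's argument to bring the laws of two solutions together. Order preservation then brings the solutions themselves together, as in \cite{CS}.

Let $x^\pm$ be the solutions with $x^\pm(0)=\pm\sqrt L$. It is enough to prove that
\begin{equation}\label{point}
\pk{x^+(L)-x^-(L)>e^{-L^c}}\le e^{-L^c}
\end{equation}
for large $L$. Indeed, we can then apply \eqref{point} with $L,L+1,\dots$ in place of $L$, use \eqref{comp}, and take $\gamma<c$. For a small $\gamma_1\in(0,1/4)$, put
$$n=\lfloor L^{\gamma_1}\rfloor,\qquad s=L/(n+1),\qquad t_k=ks,\qquad e_k=e_{t_k,t_k+1},\quad 1\le k\le n.$$

\noindent\underline{\it Step 1: independent impulses}. By \eqref{ramp}, $|\langle e_j,e_k\rangle_B|\le Cs^{-2H}\le1/n$ for $j\ne k$, if $\gamma_1$ is small. So the Gram matrix of the $e_k$ has norm at most $c_1^{-2}$, for some $c_1>0$ independent of $L$. Consequently $c_1^2\sum_k\phi(e_k)^2\le\Var\phi(B)$ for every finite linear combination $\phi$ of point evaluations. We may therefore realise $B$ as
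$$B=B^*+c_1\sum_{k=1}^n\xi_ke_k,$$
where the $\xi_k$ are independent standard normal variables and $B^*$ is a continuous centered Gaussian process independent of them.

\noindent\underline{\it Step 2: many good times}. By Jensen's inequality, $\Sigma=\sum_k\|B^*\|_{(t_k)}$ has mean at most $n\E\|B\|_{(0)}$. It is the supremum, over all signs and all $r_1,\dots,r_n$, of
$$\sum_k\pm\frac{B^*(r_k)-B^*(t_k)}{(1+|r_k-t_k|)^{H'}}.$$
Replacing $B^*$ by $B$ can only increase the variance of this sum. Each summand then has variance at most $1$. Put $\sigma=s^{(1-H)/2}$. A summand with $|r_k-t_k|>\sigma$ has standard deviation at most $\sigma^{H-H'}$. Two distinct summands that are not of this kind have covariance at most $C\sigma^2s^{2H-2}=Cs^{H-1}$ in absolute value. So for small $\gamma_1$ the variance of the sum is at most $2n$.

By the Borell--TIS inequality, there is a constant $M$ with $\pk{\Sigma>Mn/2}\le e^{-n}$. Call $k$ \emph{good} if $\|B^*\|_{(t_k)}\le M$. With probability at least $1-e^{-n}$, at least $n/2$ indices are good.

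\noindent\underline{\it Step 3: contraction in total variation}. Condition on such a $B^*$. Replace each $\xi_k$ by $\xi_k\mathbf 1_{\{|\xi_k|\le n\}}$, which changes the noise with probability at most $2ne^{-n^2/2}$. Call the new noise $w$. The sequences $(x^\pm(t_k))_{k\le n+1}$, with $t_{n+1}=L$, are now inhomogeneous Markov chains with the same transition kernels. For good $k$ and $r\le t_k$,
$$|w(t_k)-w(r)|\le M(1+t_k-r)^{H'}+\frac{c_1n}{s-1}(t_k-r).$$
For large $L$ we have $c_1n/(s-1)\le1/4$ and $\sqrt L\le t_1/2$. So \eqref{storage} gives $|x^\pm(t_k)|\le M_1$ for a constant $M_1$.

Fix a good $k$ and a value $x(t_k)\in[-M_1,M_1]$. By \eqref{comp}, the map $\xi_k\mapsto x(t_k+1)$ is non-decreasing, with Lipschitz constant $c_1e^{L_0}$. On $[t_k,t_k+1]$, the function $z=x-B^*+B^*(t_k)$ satisfies
$$|z-x|\le2M,\qquad z'=b(x)+c_1\xi_k.$$
The drift $b$ is bounded below on $(-\infty,4M+1]$. Hence for $\xi_k=\xi_*$, a large constant, we have $z'\ge M_1+2M+1$ whenever $z\le2M+1$, and so $x(t_k+1)\ge1$. Symmetrically, $x(t_k+1)\le-1$ for $\xi_k=-\xi_*$, after enlarging $\xi_*$.

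Thus the preimage in $[-\xi_*,\xi_*]$ of a Borel set $A\subset[0,1]$ has Lebesgue measure at least $c\,\mathrm{Leb}(A)$. The law of $x(t_k+1)$ therefore dominates $p_0\,\mathrm{Leb}|_{[0,1]}$, for a constant $p_0>0$. Each good index reduces the total variation distance between the laws of the two chains by the factor $1-p_0$, and no step increases it. Undoing the truncation and the conditioning, we see that the laws of $x^+(L)$ and $x^-(L)$ are within $e^{-cn}$ in total variation.

\noindent\underline{\it Step 4: from laws to paths}. Let $\phi(x)=\max(-L,\min(x,L))$. Since $x^+\ge x^-$, the variable $\phi(x^+(L))-\phi(x^-(L))$ is non-negative. By Step 3 its mean is at most $2Le^{-cn}$. By \eqref{storage} and \eqref{Qtail}, $\pk{|x^\pm(L)|>L}\le e^{-L^c}$. Markov's inequality now gives \eqref{point}. \QED

\end{document}
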